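\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\muF}{\mu_{\mathrm{Frag}}}

\title{A short proof of the phase transition in simple exchangeable fragmentation-coagulation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a simple exchangeable fragmentation-coagulation process, blocks merge as in a $\Lambda$-coalescent and each block splits at a finite rate. Foucart found two parameters $\theta_\star\le\theta^\star$ such that the process comes down from infinity when $\theta^\star<1$ and stays infinite when $\theta_\star>1$. We deduce both statements from one identity, obtained by counting level crossings of the number of blocks. The first then follows from Fatou's lemma and the second from Gronwall's lemma. No coupling, stopping time or zero-one law is needed. The proof also shows that the time spent at infinity has Lebesgue measure zero when $\theta^\star<1$, and it allows fragmentations to create singletons.
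\end{abstract}

\noindent\textit{MSC2010.} Primary 60J25, 60J50; secondary 60J27, 60G09.

\noindent\textit{Keywords.} Coalescence, fragmentation, coming down from infinity, level crossings.

\section{Introduction and main results}

Exchangeable fragmentation-coagulation (EFC) processes, introduced by Berestycki \cite{Ber}, describe a random partition of $\N:=\{1,2,\dots\}$ whose blocks both merge and split. A basic question is whether the mergers can reduce infinitely many blocks to finitely many. Schweinsberg \cite{Sch} answered it for $\Lambda$-coalescents, where nothing splits. Kyprianou, Pagett, Rogers and Schweinsberg \cite{KPRS} discovered a phase transition when the blocks of Kingman's coalescent are shattered into singletons at a constant rate. Foucart \cite{Fou} established a phase transition for the whole class of \emph{simple} EFC processes. This article gives a short proof of his theorem.

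A simple EFC process $(\Pi(t),t\ge0)$ has two parameters. The first is a finite measure $\Lambda$ on $[0,1)$, which may have an atom at $0$. Among $n$ blocks, any given $k\ge2$ of them merge at rate
\[
\lambda_{n,k}:=\int_{[0,1)}x^{k-2}(1-x)^{n-k}\Lambda(\ddr x).
\]
The second is a finite exchangeable measure $\muF$ on the partitions of $\N$ without singletons. Each block is cut along a partition $\pi$ at rate $\muF(\ddr\pi)$. Write $\#\pi$ for the number of blocks of $\pi$, and set, for $n\geq 2$ and $k\ge1$,
\[
\Phi(n):=\sum_{i=2}^n(i-1)\binom ni\lambda_{n,i},\qquad \bar\mu(k):=\muF(\#\pi>k).
\]
Thus $\bar\mu$ is the tail of the splitting measure of \cite{Fou}, including its mass at $\infty$. We assume throughout Schweinsberg's condition
\begin{equation}\label{CDI}
\sum_{n\ge2}\frac1{\Phi(n)}<\infty .
\end{equation}
Foucart's parameters are
\begin{equation}\label{theta}
\theta_\star:=\liminf_{n\to\infty}\theta(n),\qquad
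\theta^\star:=\limsup_{n\to\infty}\theta(n),\qquad\text{where}\quad
\theta(n):=\sum_{k\ge1}\frac{n\bar\mu(k)}{\Phi(n+k)} .
\end{equation}
Each $\theta(n)$ is finite by \eqref{CDI}, but $\theta_\star$ and $\theta^\star$ may be infinite.

\begin{theorem}\label{main}
Assume \eqref{CDI}, and let $\Pi$ be a simple EFC process whose initial partition is exchangeable and has infinitely many blocks almost surely.
\begin{enumerate}
\item[(1)] If $\theta^\star<1$, then $\Pi$ comes down from infinity. More precisely, almost surely, $\#\Pi(t)<\infty$ for Lebesgue-almost every $t>0$.
\item[(2)] If $\theta_\star>1$, then $\Pi$ stays infinite: almost surely, $\#\Pi(t)=\infty$ for all $t\ge0$.
\end{enumerate}
Both statements remain true if the finite exchangeable measure $\muF$ charges partitions with singletons.
\end{theorem}

This is Theorem 1.1 of \cite{Fou}, with two additions that come from the proof at no cost: ``almost every $t$'' replaces ``some $t$'' in (1), and singletons are allowed. When mergers are binary the argument also covers the critical case.

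\begin{corollary}\label{kingman}
Let $\Lambda=c\delta_0$ with $c>0$, let $\muF$ be any finite exchangeable measure, and set $\lambda:=\muF(\#\pi=\infty)$. With $\Pi(0)$ as above, the process comes down from infinity if $2\lambda<c$ and stays infinite if $2\lambda\ge c$.
\end{corollary}

This dichotomy is due to \cite{KPRS} when blocks are shattered into singletons, and to \cite{Fou} when no singletons are created.

The proof in \cite{Fou} is the only earlier proof of the general theorem that we know. It starts from a zero-one law, the absence of dust, the Markov property of $\#\Pi$ before explosion, and a monotone coupling in the initial number of blocks. For (1), it adds a second coupling, with truncated fragmentations, and the convergence of first passage times along both couplings. For (2), it controls the first large merger by a large deviation bound and studies a stopped supermartingale along an excursion from infinity. Foucart and Rebotier \cite{FR} adapt this scheme to continuous-state branching processes with interaction. Further work on simple EFC processes concerns explosion \cite{FZ1}, duality with Wright--Fisher processes \cite{FZ2} and a critical regime \cite{JZ}.

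We need none of these steps. Dynkin's formula is applied once, to a Markov chain with finitely many states, and the rest consists of limits under the integral sign. Apart from textbook tools, we use only the construction of EFC processes and Kingman's paint-box theorem.

Several ideas are borrowed. The weights $1/\Phi(j)$ are classical for coalescents, see \cite{Sch} and \cite[Proposition 4.9]{Bertoin}. That they turn the fragmentation rates into $\theta(n)$ is Foucart's observation. The lower bound in Lemma \ref{coal} and the treatment of small mergers in its upper bound also follow \cite[Sections 3.2 and 3.3]{Fou}. Balancing upcrossings against downcrossings is a standard device in queueing theory, see Brill and Posner \cite{BP}. Finally, Kyprianou et al.\ \cite[Lemma 3.3]{KPRS} showed that their process spends no time at infinity by comparing its occupation times with those of its finite restrictions. Section \ref{down} is in the same spirit, but needs neither explicit formulas nor prior knowledge that the process comes down.

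Section \ref{background} recalls the construction and proves one estimate on the coalescence rates. Theorem \ref{main} is proved in Section \ref{proof}, and Corollary \ref{kingman} in Section \ref{example}.

\section{Background on EFC processes and their rates}\label{background}

\subsection{The process and its restrictions}\label{construction}

Let $[m]:=\{1,\dots,m\}$, and let $\pi_{|B}$ be the partition induced by $\pi$ on a set $B$. Blocks are indexed in the order of their least elements. From now on $\muF$ is any finite exchangeable measure.

We use the Poisson construction of \cite[Section 3.2]{Ber}. It involves two Poisson point processes, independent of each other and of $\Pi(0)$. The first drives the mergers. The second has atoms $(t,\pi,i)$ and intensity $\ddr t\otimes\muF\otimes(\text{counting measure on }\N)$. Each restriction $\Pi_{|[m]}$ is a c\`adl\`ag Markov chain on the finite set of partitions of $[m]$, with the following transitions:
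\begin{itemize}
\item when there are $n$ blocks, any given $k\geq2$ of them merge at rate $\lambda_{n,k}$;
\item at an atom $(t,\pi,i)$, the $i$-th block $B$, if there is one, is replaced by the blocks of $\pi_{|B}$.
\end{itemize}
The partition $\Pi(t)$ is exchangeable for each $t$ \cite[Proposition 5]{Ber}. We write
\[
N_t:=\#\Pi(t),\qquad N^m_t:=\#\Pi_{|[m]}(t).
\]
Then $N_t^m\uparrow N_t$ as $m\to\infty$. In particular $N^m_t=N_t$ for large $m$ when $N_t<\infty$. We record two facts.

\begin{enumerate}
\item[(A)] \emph{For each fixed $t$, almost surely on $\{N_t<\infty\}$, every block of $\Pi(t)$ is infinite.}

Indeed, by Kingman's paint-box theorem \cite[Theorem 2.1 and Proposition 2.8]{Bertoin}, almost surely every finite block of an exchangeable partition is a singleton, and the number of singletons is $0$ or $\infty$.

\item[(B)] \emph{Almost surely, if $N_t<\infty$ for some $t\geq0$, then $N_q<\infty$ for some rational $q$.}

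Indeed, atoms with index $i\le n$ arrive at a finite rate, so almost surely their times form a locally finite set for every $n$. If $N_t=n$, choose a rational $q>t$ such that $(t,q]$ contains none of these times. No restriction can exceed $n$ blocks during $[t,q]$, so $N_q\le n$.
\end{enumerate}

\subsection{Crossing rates}

For integers $j\ge2$ and $n\ge1$, set
\[
D_j(n):=\ind{n\ge j}\sum_{k=n-j+2}^n\binom nk\lambda_{n,k},\qquad
U_j(n):=\ind{n<j}\,n\bar\mu(j-n).
\]
Here $D_j(n)$ is the rate at which a merger takes $n\ge j$ blocks to fewer than $j$. We shall see that $U_j(n)$ is the rate of crossings in the other direction when all blocks are infinite. Define $f$ and $\gamma$, and rewrite $\theta$, as follows:
\begin{equation}\label{sums}
f(n):=\sum_{j\ge2}\frac{\ind{n<j}}{\Phi(j)},\qquad
\gamma(n):=\sum_{j\ge2}\frac{D_j(n)}{\Phi(j)},\qquad
\theta(n)=\sum_{j\ge2}\frac{U_j(n)}{\Phi(j)} .
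\end{equation}
By \eqref{CDI}, $f$ is bounded and positive on $\N$, and decreases to $0$. \emph{We give the functions $D_j$, $U_j$, $f$, $\gamma$ and $\theta$ the value $0$ at $n=\infty$}, so that \eqref{sums} holds on $\N\cup\{\infty\}$.

\begin{lemma}\label{coal}
As $n\to\infty$, we have $D_j(n)\to0$ for each fixed $j$, and $\gamma(n)\to1$. In particular, $\gamma$ and each $D_j$ are bounded.
\end{lemma}

\begin{proof}
Let $S_{n,x}$ be a binomial variable with parameters $(n,x)$. For $2\le k\le n$,
\begin{equation}\label{binom}
k(k-1)\binom nk\lambda_{n,k}=n(n-1)\int\Prob(S_{n-2,x}=k-2)\,\Lambda(\ddr x).
\end{equation}
The definition of $\Phi$ and \eqref{binom} give, respectively,
\[
\Phi(n)=\Lambda(\{0\})\binom n2+\int_{(0,1)}\E\big[(S_{n,x}-1)^+\big]\frac{\Lambda(\ddr x)}{x^2},
\qquad
\frac{\Phi(n)}{n(n-1)}=\int\E\Big[\frac1{S_{n-2,x}+2}\Big]\Lambda(\ddr x).
\]
Since $S_{n,x}$ is stochastically increasing in $n$, the sequence $\Phi(n)$ is non-decreasing and $\Phi(n)/(n(n-1))$ is non-increasing.

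In the sum defining $D_j(n)$ we have $k(k-1)\ge(n-j+1)^2$. So \eqref{binom} yields, for $2\le j\le n$,
\begin{equation}\label{Dbound}
D_j(n)\le\Big(\frac n{n-j+1}\Big)^2\int\Prob(S_{n-2,x}\ge n-j)\,\Lambda(\ddr x).
\end{equation}
For fixed $j$ and $x<1$, the probability tends to $0$ by the law of large numbers. As $\Lambda$ is a finite measure on $[0,1)$, we get $D_j(n)\to0$.

A merger of $k$ blocks is counted in $D_j(n)$ for exactly $k-1$ values of $j$, so $\sum_{j=2}^nD_j(n)=\Phi(n)$. Fix $p\in(0,1)$ and let $r:=\lceil pn\rceil$. Since $\Phi$ is non-decreasing, for large $n$,
\[
1\le\gamma(n)\le\sum_{2\le j<r}\frac{D_j(n)}{\Phi(j)}+\frac{\Phi(n)}{\Phi(r)} .
\]
For $j<r$, \eqref{Dbound} gives $D_j(n)\le\Lambda([0,1))/(1-p)^2$. The sum therefore tends to $0$, by \eqref{CDI} and dominated convergence. The last term is at most $n(n-1)/(r(r-1))$, which tends to $p^{-2}$. Letting $p\uparrow1$ gives $\gamma(n)\to1$.
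\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\textbf{Heuristic.} A downcrossing of level $j$ costs a time of about $1/\Phi(j)$. Since the process starts from infinity, each upcrossing must be preceded by a downcrossing of the same level. One unit of time spent with $n$ blocks produces upcrossings whose matching downcrossings cost $\theta(n)$ in total. If $\theta_\star>1$, this is more time than is available. If $\theta^\star<1$, the fragmentations are too few to keep the coalescent at high levels. The next lemma makes this accounting exact.

\subsection{Preliminaries}

\begin{lemma}[Balance identity]\label{balance}
Whatever the values of $\theta_\star$ and $\theta^\star$, for all $t\ge0$,
\begin{equation}\label{identity}
\E f(N_t)=\E\int_0^t(\gamma-\theta)(N_s)\,\ddr s ,
\end{equation}
and the right-hand side converges absolutely.
\end{lemma}

\begin{proof}
Fix $j\ge2$. Dynkin's formula for the finite chain $\Pi_{|[m]}$ and the indicator of having fewer than $j$ blocks reads
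\begin{equation}\label{dynkin}
\Prob(N^m_t<j)-\Prob(N^m_0<j)=\E\int_0^t\big(D_j(N^m_s)-u^m_j(s)\big)\,\ddr s,
\end{equation}
where $u^m_j(s)$ is the rate of the fragmentations that cross level $j$:
\[
u_j^m(s):=\ind{N^m_s<j}\sum_{B\in\Pi_{|[m]}(s)}\muF\big(\{\pi:\#\pi_{|B}>j-N^m_s\}\big).
\]
If $B$ has $b$ elements, exchangeability gives $\muF(\#\pi_{|B}>k)=\muF(\#\pi_{|[b]}>k)$, and this increases to $\bar\mu(k)$ as $b\to\infty$. In particular,
\begin{equation}\label{ubound}
0\le u^m_j(s)\le U_j(N^m_s)\le j\bar\mu(1).
\end{equation}

For each fixed $s$, we claim that almost surely, as $m\to\infty$,
\[
D_j(N_s^m)\to D_j(N_s)\qquad\text{and}\qquad u_j^m(s)\to U_j(N_s).
\]
On $\{N_s=\infty\}$, we have $D_j(N^m_s)\to0$ by Lemma \ref{coal}, and $u_j^m(s)=0$ for large $m$. On $\{N_s<\infty\}$, we have $N^m_s=N_s$ for large $m$, and by (A) the size of each block of $\Pi_{|[m]}(s)$ tends to infinity. This proves the claim.

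The integrand in \eqref{dynkin} is bounded uniformly in $m$, and $\Prob(N_0^m<j)\to0$. Bounded convergence thus gives
\[
\Prob(N_t<j)+\E\int_0^tU_j(N_s)\,\ddr s=\E\int_0^tD_j(N_s)\,\ddr s .
\]
Divide by $\Phi(j)$ and sum over $j\ge2$. All terms are non-negative, so by \eqref{sums},
\[
\E f(N_t)+\E\int_0^t\theta(N_s)\,\ddr s=\E\int_0^t\gamma(N_s)\,\ddr s .
\]
The right-hand side is finite because $\gamma$ is bounded, and \eqref{identity} follows.
\end{proof}

\subsection{Coming down from infinity}\label{down}

Assume $\theta^\star<1$. Then $\theta$ is bounded, and so is $\gamma-\theta$. To obtain \eqref{identity}, we let $m\to\infty$ and then summed over $j$. We now do this in the opposite order. By \eqref{dynkin} and \eqref{ubound},
\[
\Prob(N^m_t<j)+\E\int_0^tU_j(N^m_s)\,\ddr s\ge\E\int_0^tD_j(N^m_s)\,\ddr s .
\]
Dividing by $\Phi(j)$ and summing gives
\[
\E f(N^m_t)\ge\E\int_0^t(\gamma-\theta)(N^m_s)\,\ddr s .
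\]
Let $m\to\infty$. The left-hand side tends to $\E f(N_t)$. If $N_s<\infty$, the integrand is eventually equal to $(\gamma-\theta)(N_s)$. If $N_s=\infty$, its lower limit is at least $1-\theta^\star$ by Lemma \ref{coal}, whereas $(\gamma-\theta)(N_s)=0$. The integrands are uniformly bounded, so Fatou's lemma gives
\[
\E f(N_t)\ge\E\int_0^t(\gamma-\theta)(N_s)\,\ddr s+(1-\theta^\star)\,\E\int_0^t\ind{N_s=\infty}\,\ddr s .
\]
By \eqref{identity}, the last expectation must vanish, for every $t$. Hence, almost surely, $N_s<\infty$ for almost every $s$. This proves Theorem \ref{main}(1). \qed

\subsection{Staying infinite}\label{stay}

Assume $\theta_\star>1$. By Lemma \ref{coal}, there is $n_0\in\N$ such that
\begin{equation}\label{criterion}
\gamma(n)\le\theta(n)\qquad\text{for all }n>n_0 .
\end{equation}
Set $C:=\sup_n\gamma(n)/f(n_0)<\infty$. Then $\gamma-\theta\le Cf$ on $\N\cup\{\infty\}$. Indeed, for $n\le n_0$ we have $f(n)\geq f(n_0)$; for finite $n>n_0$ the left-hand side is non-positive; and at $\infty$ both sides vanish. By \eqref{identity},
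\[
0\le\E f(N_t)\le C\int_0^t\E f(N_s)\,\ddr s\qquad\text{for all }t\ge0 .
\]
Since $f$ is bounded, Gronwall's lemma gives $\E f(N_t)=0$ for all $t$. As $f>0$ on $\N$, almost surely $N_q=\infty$ for all rational $q\ge0$. By (B), almost surely $N_t=\infty$ for all $t\ge0$. This proves Theorem \ref{main}(2). \qed

\begin{remark}\label{rem}
The hypothesis $\theta_\star>1$ served only to obtain \eqref{criterion}. So \eqref{criterion} is itself sufficient for staying infinite.
\end{remark}

\section{An example: binary mergers}\label{example}

\begin{proof}[Proof of Corollary \ref{kingman}]
Here $\Phi(n)=c\binom n2$, so \eqref{CDI} holds. Also $D_j(n)=\ind{j=n}\Phi(n)$, so $\gamma(n)=1$ for $n\ge2$. Moreover,
\[
\theta(n)=\frac2c\sum_{k\ge1}\frac n{(n+k)(n+k-1)}\,\bar\mu(k).
\]
Inside the sum, the coefficients of $\bar\mu(k)$ add up to $1$, and each tends to $0$ as $n\to\infty$. Since $\bar\mu(k)\downarrow\lambda$, we have $\theta(n)\ge2\lambda/c$ for all $n$, and $\theta(n)\to2\lambda/c$. If $2\lambda<c$, Theorem \ref{main}(1) applies. If $2\lambda\ge c$, then \eqref{criterion} holds and the process stays infinite by Remark \ref{rem}.
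\end{proof}

\end{document}
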